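\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{Le}{Lemma}
\newtheorem{Rk}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\conv}{\underset{\gamma\rightarrow\infty}{\longrightarrow}}
\newenvironment{prooft}[1]{\vskip 2mm\noindent {\bf Proof of #1.}}{\hfill $\square$ \vskip 2mm}

\title{\textbf{A first moment proof of the limit laws for the extreme radii\\ of a Poisson-Voronoi tessellation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calka and Chenavier determined the limit laws of the largest and smallest inradius and circumscribed radius among the Poisson-Voronoi cells with nucleus in a convex body, as the intensity tends to infinity. We give a short proof of the four laws, in every dimension and with the explicit constants. Each follows from the computation of an intensity and from the independence of distant cubes. For the largest circumscribed radius, earlier proofs rest on the Hall-Janson covering theorem or on an estimate for pairs of nearby critical points. We use instead an elementary fact: an empty ball which is wedged between $d+1$ points cannot be moved by a small amount.
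\end{abstract}

\section{Introduction}

Let $X_\gamma$ be a homogeneous Poisson point process of intensity $\gamma$ in $\RR^d$, $d\geq 1$. The Voronoi cell $C(x)$ of a nucleus $x\in X_\gamma$ consists of the points of $\RR^d$ which are at least as close to $x$ as to any other nucleus. We write $B(x,r)$ and $\overline B(x,r)$ for the open and closed balls, $\lambda_d$ for the Lebesgue measure and $\kappa_d=\lambda_d(B(0,1))$. The inradius and the circumscribed radius of the cell are
\[r(C(x))=\max\{r\geq 0:\overline B(x,r)\subset C(x)\},\qquad R(C(x))=\min\{R\geq 0: C(x)\subset \overline B(x,R)\}.\]
Given a convex body $W$ of volume 1, we study
\begin{equation}\label{def}
\begin{split}
r_{\max}(\gamma)&=\max_{x\in X_\gamma\cap W}r(C(x)),\qquad r_{\min}(\gamma)=\min_{x\in X_\gamma\cap W}r(C(x)),\\
R_{\max}(\gamma)&=\max_{x\in X_\gamma\cap W}R(C(x)),\qquad R_{\min}(\gamma)=\min_{x\in X_\gamma\cap W}R(C(x)),
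\end{split}
\end{equation}
with $\max\varnothing=0$ and $\min\varnothing=\infty$. Their limit laws are the content of Theorem 1 of \cite{CC}.

\begin{Th}[Calka and Chenavier]\label{Extr}
For every $d\geq 1$ and every convex body $W\subset\RR^d$ of volume 1,
\begin{subequations}
\begin{align}
\PP\left(2^d\kappa_d\gamma\, r_{\max}(\gamma)^d-\log\gamma\leq t\right)&\conv e^{-e^{-t}}, && t\in\RR,\label{maxins}\\
\PP\left(2^{d-1}\kappa_d\gamma^2 r_{\min}(\gamma)^d\geq t\right)&\conv e^{-t}, && t\geq 0,\label{minins}\\
\PP\left(\kappa_d\gamma R_{\max}(\gamma)^d-\log\left(\alpha_1\gamma(\log\gamma)^{d-1}\right)\leq t\right)&\conv e^{-e^{-t}}, && t\in\RR,\label{maxcircons}\\
\PP\left(\alpha_2\kappa_d\gamma^{(d+2)/(d+1)}R_{\min}(\gamma)^d\geq t\right)&\conv e^{-t^{d+1}}, && t\geq 0,\label{mincircons}
\end{align}
\end{subequations}
where
\begin{equation}\label{defalpha}
\alpha_1=\frac{1}{d!}\left(\frac{\pi^{1/2}\,\Gamma\left(\frac d2+1\right)}{\Gamma\left(\frac{d+1}{2}\right)}\right)^{d-1},\qquad
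\alpha_2=\left(\frac{2^{d(d+1)}}{(d+1)!}\,p_{d+1}\right)^{1/(d+1)}.
\end{equation}
\end{Th}

Here $p_{d+1}$ is the probability that the cell of $0$ generated by $\{0,Y_0,\ldots,Y_d\}$ lies in $B(0,1)$, the $Y_i$ being independent and uniform in $B(0,2)$. Equivalently, and as in \cite{CC}, it is the probability that the $d+1$ caps cut off by the bisecting hyperplanes of the segments $[0,Y_i]$ cover the unit sphere. It is positive, as one sees by placing the $Y_i$ near the vertices of a small regular simplex centered at $0$.

In \cite{CC} the four limits have separate proofs. Moments of all orders are computed for \eqref{mincircons}, after Henze \cite{He}, and the same method is sketched for \eqref{maxins}. The limit \eqref{minins} is derived from a theorem of Jammalamadaka and Janson \cite{JJ}, and \eqref{maxcircons} from Janson's covering theorem \cite{J}, each with its own treatment of the boundary. General Poisson approximation theorems have since been applied to extremes of tessellations \cite{Ch}. They give \eqref{minins} with a rate \cite{ST}, and inhomogeneous versions of \eqref{maxins} and \eqref{mincircons} \cite{PS}.

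The difficult limit is \eqref{maxcircons}, which amounts to the theorem of Hall \cite{Ha} and Janson \cite{J} for coverings by equal balls. We know of two more recent approaches. For $d\geq 2$, Penrose and Yang \cite{PY} count the lowest points of the uncovered regions in independent boxes. On the torus, Bobrowski \cite{Bo}, Bobrowski, Schulte and Yogeshwaran \cite{BSY}, and Reani and Bobrowski \cite{RB} count the local maxima of the distance to $X_\gamma$. In both approaches, the heavy step is a bound on the expected number of \emph{pairs} of nearby points of the kind being counted. A similar bound is needed in \cite{CDE} for the tail of the circumscribed radius of the typical cell. These works obtain more than \eqref{maxcircons}, for instance rates of convergence or multiple coverage, which we do not address.

Our simplification is that pairs need not be counted. It is enough to show that a high local maximum is, with high probability, the highest one in its neighborhood. Once the shape of the simplex formed by its nearest nuclei is fixed, this follows from a one-line inequality, and dominated convergence takes care of the nearly degenerate shapes. The resulting proof of Theorem \ref{Extr} uses no covering theorem, no Poisson approximation theorem and no moment beyond the first. The only results quoted are the Slivnyak-Mecke formula and the spherical Blaschke-Petkantschin change of variables.

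The other ingredients are not new. Independent blocks are classical in extreme value theory \cite{Le} and are used in \cite{PY}. Representing a cluster of exceedances by one of its points is familiar from \cite{OB} and \cite{Al}. The choice of the local maxima is that of \cite{Bo}. Their intensity is computed as in \cite{ENR}, with the sign changes of Wendel \cite{We}. The local description of a small cell by $d+1$ neighbors comes from \cite{CC}.

Section \ref{prelim} contains two lemmas, on independent cubes and on empty balls. The two minima are treated in section \ref{minima} and the two maxima in section \ref{maxima}. The intensity of the local maxima is computed in the appendix.

Throughout, $t$ is fixed and $u=u_\gamma$ is a positive threshold, specified in each proof, which tends to $0$ as $\gamma\to\infty$. A set is called \emph{vacant} if it contains no point of $X_\gamma$. We put $\partial_sW=\{y:d(y,\partial W)\leq s\}$. The convexity of $W$ is used only through the bound $\lambda_d(\partial_sW)=O(s)$ as $s\to0$. The Slivnyak-Mecke formula (Corollary 3.2.3 of \cite{SW}) states that, for measurable $g\geq0$,
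\begin{equation}\label{mecke}
\EE\sum_{(x_1,\ldots,x_k)_{\neq}\in X_\gamma^k}g(x_1,\ldots,x_k,X_\gamma)=\gamma^k\int_{(\RR^d)^k}\EE\left[g(x_1,\ldots,x_k,X_\gamma\cup\{x_1,\ldots,x_k\})\right]dx_1\cdots dx_k,
\end{equation}
where the sum is over $k$-tuples of distinct points.

\section{Preliminaries on independent cubes and vacant balls}\label{prelim}

Each of the four limits will come from the following lemma. The point processes in it are constructed from $X_\gamma$ by rules which commute with translations, so they are stationary.

\begin{Le}\label{blocks}
Let $\xi_\gamma$ be a point process and $\tau\geq0$. Assume that:
\begin{enumerate}[(i)]
\item whether $z\in\xi_\gamma$ depends only on $X_\gamma\cap\overline B(z,2u)$;
\item the intensity of $\xi_\gamma$ tends to $\tau$;
\item for each fixed $K\geq1$, there is a point process $\xi'_\gamma\subset\xi_\gamma$, with no two points within distance $Ku$, such that the intensity of $\xi_\gamma\setminus\xi'_\gamma$ tends to $0$.
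\end{enumerate}
Then $\PP(\xi_\gamma\cap W=\varnothing)\to e^{-\tau}$.
\end{Le}

\begin{prooft}{Lemma \ref{blocks}}
Fix $L\geq1$. Among the cubes of side $Lu$ centered at the points of $(L+5)u\,\mathbb Z^d$, let $Q_1,\ldots,Q_n$ be those contained in $W$. Their total volume tends to $\theta=(L/(L+5))^d$. By (i), the events $\{\xi_\gamma\cap Q_j\neq\varnothing\}$ are independent, and they have a common probability $q$. With $K=L\sqrt d$, each cube contains at most one point of $\xi'_\gamma$, so that
\[\EE[\#(\xi'_\gamma\cap Q_1)]\leq q\leq\EE[\#(\xi_\gamma\cap Q_1)].\]
Hence $nq\to\theta\tau$, and $\xi_\gamma$ misses all the cubes with probability $(1-q)^n\to e^{-\theta\tau}$. The mean number of points of $\xi_\gamma$ in the rest of $W$ tends to $(1-\theta)\tau$. All limit points of $\PP(\xi_\gamma\cap W=\varnothing)$ therefore lie in $[e^{-\theta\tau}-(1-\theta)\tau,\,e^{-\theta\tau}]$. It remains to let $L\to\infty$, so that $\theta\to1$.
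\end{prooft}

For the maxima we also need two crude bounds. For $c,K>0$, let $h_\gamma(c,K)$ be the probability that $B(y,cu)$ is vacant for some $y\in\overline B(0,Ku)$.

\begin{Le}\label{net}
\begin{enumerate}[(a)]
\item If $\gamma u^d\to\infty$, then $h_\gamma(c,K)\to0$ for all fixed $c,K>0$.
\item If $\kappa_d\gamma u^d\sim\log\gamma$, the probability that $B(y,u)$ is vacant for some $y\in\partial_{2u}W$ tends to $0$.
\end{enumerate}
\end{Le}

\begin{prooft}{Lemma \ref{net}}
Let $A$ be bounded, $s>0$ and $0<\epsilon<1$. Take a maximal family of points $a_1,\ldots,a_N$ of $A$ at mutual distances at least $\epsilon s$. Every ball $B(y,s)$ with $y\in A$ contains one of the balls $B(a_j,(1-\epsilon)s)$, so
\[\PP(B(y,s)\text{ is vacant for some }y\in A)\leq N\exp\left(-(1-\epsilon)^d\kappa_d\gamma s^d\right).\]
We bound $N$ by comparing volumes, since the balls $B(a_j,\epsilon s/2)$ are disjoint. In (a), we take $s=cu$ and $\epsilon=1/2$, and $N$ is bounded. In (b), we take $s=u$ and $\epsilon$ so small that $(1-\epsilon)^d>1-1/d$. Then $N=O(u^{1-d})=O(\gamma^{1-1/d})$, whereas the exponential is $\gamma^{-(1-\epsilon)^d+o(1)}$.
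\end{prooft}

\section{Proof of \eqref{minins} and \eqref{mincircons}}\label{minima}

Both limits are trivial for $t=0$, so let $t>0$. We denote by $\mu=2^d\kappa_d\gamma u^d$ the mean number of nuclei in a ball of radius $2u$. In both proofs, there is an integer $m$ such that $\gamma\mu^{m+1}\to0$, and $\xi_\gamma$ is a set of nuclei $x$ each of which has at least $m$ other nuclei in $B(x,2u)$.

Given $K$, let $\xi'_\gamma$ be the set of those $x\in\xi_\gamma$ which have only $m$ other nuclei in $B(x,(K+2)u)$. By \eqref{mecke}, the intensity of $\xi_\gamma\setminus\xi'_\gamma$ is at most
\[\gamma\,\PP\big(\#(X_\gamma\cap B(0,(K+2)u))\geq m+1\big)=O(\gamma\mu^{m+1})\conv0.\]
If $x,x'\in\xi'_\gamma$ and $|x-x'|\leq Ku$, then $B(x,2u)$ and $B(x',2u)$ both lie in $B(x,(K+2)u)$. Consequently,
\begin{equation}\label{same}
B(x,2u)\text{ and }B(x',2u)\text{ contain the same }m+1\text{ nuclei.}
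\end{equation}
To check condition (iii) of Lemma \ref{blocks}, we only have to show that \eqref{same} forces $x=x'$.

\begin{prooft}{\eqref{minins}}
Define $u$ by $2^{d-1}\kappa_d\gamma^2u^d=t$, so that $\mu=2t/\gamma$, and take $m=1$. Let $\xi_\gamma$ be the set of nuclei $x$ such that $B(x,2u)$ contains a nucleus with a larger first coordinate. Condition (i) is clear. By \eqref{mecke}, the intensity is $\gamma(1-e^{-\mu/2})\to t$. In \eqref{same}, both $x$ and $x'$ are the point of the pair with the smaller first coordinate, so $x=x'$. Lemma \ref{blocks} gives $\PP(\xi_\gamma\cap W=\varnothing)\to e^{-t}$.

The inradius of $C(x)$ is half the distance from $x$ to the nearest other nucleus. Thus $r_{\min}(\gamma)<u$ whenever $\xi_\gamma$ meets $W$. Conversely, $r_{\min}(\gamma)<u$ implies almost surely that $\xi_\gamma$ meets $W\cup\partial_{2u}W$. The mean number of points of $\xi_\gamma$ in $\partial_{2u}W$ is $O(u)$, so $\PP(r_{\min}(\gamma)\geq u)\to e^{-t}$.
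\end{prooft}

\begin{prooft}{\eqref{mincircons}}
Define $u$ by $\alpha_2\kappa_d\gamma^{(d+2)/(d+1)}u^d=t$ and take $m=d+1$. By \eqref{defalpha}, we have $\gamma\mu^{d+1}p_{d+1}/(d+1)!=t^{d+1}$, and in particular $\gamma\mu^{d+2}\to0$. Let $\xi_\gamma=\{x\in X_\gamma:R(C(x))<u\}$.

Nuclei outside $B(x,2u)$ have no effect on $C(x)\cap\overline B(x,u)$. By convexity, a nucleus $x$ is therefore in $\xi_\gamma$ if and only if its cell generated by $X_\gamma\cap B(x,2u)$ lies in $B(x,u)$. This gives (i). That cell being bounded, $x$ is interior to the convex hull of $X_\gamma\cap B(x,2u)$, since otherwise the cell would contain an outer normal ray at $x$. In particular, $B(x,2u)$ contains at least $d+1$ other nuclei. By \eqref{mecke} and scaling, the intensity of $\xi_\gamma$ is
\[\gamma\left(e^{-\mu}\frac{\mu^{d+1}}{(d+1)!}\,p_{d+1}+O(\mu^{d+2})\right)\conv t^{d+1}.\]
In \eqref{same}, both $x$ and $x'$ are interior to the convex hull of the same $d+2$ points. At least $d+1$ of these points are vertices of the hull, so $x=x'$. By Lemma \ref{blocks}, $\PP(R_{\min}(\gamma)\geq u)=\PP(\xi_\gamma\cap W=\varnothing)\to e^{-t^{d+1}}$.
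\end{prooft}

\section{Proof of \eqref{maxins} and \eqref{maxcircons}}\label{maxima}

For the maxima, condition (iii) holds because a second exceedance near a given one requires a second vacant ball. We start with the easier case.

\begin{prooft}{\eqref{maxins}}
Define $u$ by $2^d\kappa_d\gamma u^d=\log\gamma+t$. Let $\xi_\gamma$ be the set of nuclei $x$ with $r(C(x))>u$, that is, with no other nucleus in $\overline B(x,2u)$. Condition (i) is clear, and the intensity is $\gamma e^{-2^d\kappa_d\gamma u^d}=e^{-t}$.

Let $\xi'_\gamma$ consist of the points of $\xi_\gamma$ with no other point of $\xi_\gamma$ within distance $Ku$. By \eqref{mecke}, the intensity of $\xi_\gamma\setminus\xi'_\gamma$ is $e^{-t}$ times the probability that the configuration $\{0\}\cup(X_\gamma\setminus\overline B(0,2u))$ has a point $y$, with $2u<|y|\leq Ku$, which is its only point in $\overline B(y,2u)$. In that case, the open ball of radius $u$ centered at $y+uy/|y|$ is vacant, because it lies in $B(y,2u)\setminus\{y\}$ and misses $\overline B(0,2u)$. The probability is thus at most $h_\gamma(1,K+1)$, which tends to $0$ by Lemma \ref{net}(a). By Lemma \ref{blocks}, $\PP(r_{\max}(\gamma)\leq u)=\PP(\xi_\gamma\cap W=\varnothing)\to e^{-e^{-t}}$.
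\end{prooft}

Cells with a large circumscribed radius occur in clusters around a large vacant ball, so we count the balls rather than the cells. Let $\rho(y)=d(y,X_\gamma)$. We call $z\in\RR^d$ a \emph{peak}, of \emph{height} $\rho(z)$, if $z$ is interior to the convex hull of its nearest nuclei. Every local maximum $z$ of $\rho$ is a peak. Indeed, if $z$ is not a peak, there is a unit vector $e$ with $\langle x-z,e\rangle\leq0$ for all its nearest nuclei $x$, and then $\rho(z+se)>\rho(z)$ for small $s>0$.

The next lemma describes $X_\gamma$ as seen from a peak. Its proof, a change of variables, is in the appendix.

\begin{Le}\label{peaks}
There are random unit vectors $V_0,\ldots,V_d$, independent of $X_\gamma$ and with a joint law depending only on $d$, such that $0$ is almost surely interior to their convex hull and, for every measurable $f\geq0$,
\[\EE\sum_{\text{peaks }z\in W}f(X_\gamma-z)=\alpha_1\gamma\int_0^\infty v^{d-1}e^{-v}\,\EE\left[f\big(\{rV_0,\ldots,rV_d\}\cup(X_\gamma\setminus B(0,r))\big)\right]dv,\]
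where $r=r(v)$ is given by $\kappa_d\gamma r^d=v$.
\end{Le}

\begin{prooft}{\eqref{maxcircons}}
Define $u$ by $\kappa_d\gamma u^d=v_\gamma:=\log(\alpha_1\gamma(\log\gamma)^{d-1})+t$, and note that $v_\gamma\sim\log\gamma$. Let $\xi_\gamma$ be the set of peaks with height in $(u,2u]$. It satisfies (i).

\paragraph{Step 1} (Intensity) By Lemma \ref{peaks}, the peaks higher than $u$ have intensity
\[\alpha_1\gamma\int_{v_\gamma}^\infty v^{d-1}e^{-v}\,dv\sim\alpha_1\gamma\, v_\gamma^{d-1}e^{-v_\gamma}\conv e^{-t}.\]
For the peaks higher than $2u$, the integral starts at $2^dv_\gamma$ and the intensity is $\gamma^{1-2^d+o(1)}\to0$. Hence the intensity $\tau_\gamma$ of $\xi_\gamma$ tends to $e^{-t}$.

\paragraph{Step 2} (A high peak dominates its neighborhood) Let $\xi'_\gamma$ consist of the points of $\xi_\gamma$ which are strictly higher than all other points of $\xi_\gamma$ within distance $Ku$. No two of them are within distance $Ku$. Fix $r\in(u,2u]$ and the vectors $V_i$ of Lemma \ref{peaks}, and put
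\[c=\min_{|e|=1}\ \max_{0\leq i\leq d}\langle V_i,e\rangle.\]
Since $0$ is interior to the convex hull of the $V_i$, we have $0<c\leq1$.

Suppose that, in the configuration $\{rV_0,\ldots,rV_d\}\cup(X_\gamma\setminus B(0,r))$, the peak $0$ is not in $\xi'_\gamma$. Then there is a point $y$, with $0<|y|\leq Ku$, such that $B(y,r)$ contains no point of this configuration. Choosing $i$ with $\langle V_i,y\rangle\geq c|y|$, we get
\[r^2\leq|y-rV_i|^2\leq r^2+|y|^2-2cr|y|,\qquad\text{hence}\qquad|y|\geq2cr.\]
The open ball of radius $cr$ centered at $y+(1-c)ry/|y|$ therefore lies in $B(y,r)$ and misses $B(0,r)$, so it is vacant. Its radius is at least $cu$ and its center is in $\overline B(0,(K+2)u)$. Given the $V_i$, our supposition thus has probability at most $h_\gamma(c,K+2)$, whatever the value of $r$.

By Lemma \ref{peaks}, the intensity of $\xi_\gamma\setminus\xi'_\gamma$ is at most $\tau_\gamma\,\EE[h_\gamma(c,K+2)]$. The law of $c$ does not depend on $\gamma$, so this tends to $0$ by Lemma \ref{net}(a) and dominated convergence. Lemma \ref{blocks} now applies to $\xi_\gamma$. As the peaks higher than $2u$ are negligible by Step 1, we obtain
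\begin{equation}\label{nopeak}
\PP(W\text{ contains no peak higher than }u)\conv e^{-e^{-t}}.
\end{equation}

\paragraph{Step 3} (From peaks to cells) By Lemma \ref{net}(b), we may assume that $\rho<u$ on $\partial_{2u}W$. Then every cell $C(x)$ which meets $\partial W$ satisfies $R(C(x))<u$. Indeed, let $w\in C(x)\cap\partial W$, so that $|w-x|=\rho(w)<u$. If $R(C(x))\geq u$, the convex set $C(x)$ contains a point $y$ with $\rho(y)=|y-x|=u$, and this is impossible because $|y-w|<2u$.

A cell with $R(C(x))>u$ thus lies either in $W$ or in its complement. Since $R(C(x))=\max_{C(x)}\rho$, it follows that $R_{\max}(\gamma)>u$ if and only if $\max_W\rho>u$. In that case the maximum is attained in the interior of $W$, hence at a peak. So $R_{\max}(\gamma)>u$ if and only if $W$ contains a peak higher than $u$, and \eqref{nopeak} gives \eqref{maxcircons}.
\end{prooft}

\begin{Rk}
The four limits also hold when the extremes are taken over the cells contained in $W$, or over the cells meeting $W$ (compare Proposition 2 of \cite{CC}). These families differ from the one in \eqref{def} only by cells meeting $\partial W$. By Step 3, with probability tending to 1 all such cells have a circumscribed radius below the threshold $u$ of \eqref{maxcircons}, which settles that case. Their nuclei then lie in $\partial_uW$, whose volume tends to $0$. This settles the three other cases, in which the nuclei of the cells beyond the threshold have bounded intensity.
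\end{Rk}

\section*{Appendix}

\begin{prooft}{Lemma \ref{peaks}}
Let $U_0,\ldots,U_d$ be independent uniform unit vectors, independent of $X_\gamma$, and let $\Delta$ be the volume of their convex hull. The spherical Blaschke-Petkantschin formula (Theorem 7.3.1 of \cite{SW}) states that, for measurable $g\geq0$,
\[\int_{(\RR^d)^{d+1}}g(x_0,\ldots,x_d)\,dx_0\cdots dx_d=(d\kappa_d)^{d+1}\int_{\RR^d}\int_0^\infty r^{d^2-1}\,\EE\left[d!\,\Delta\,g(z+rU_0,\ldots,z+rU_d)\right]dr\,dz.\]
Put $D=d!\,\Delta$ if $0$ is interior to the convex hull of the $U_i$, and $D=0$ otherwise.

Almost surely no $d+2$ nuclei lie on a sphere. The peaks thus correspond to the sets of $d+1$ nuclei whose open circumscribed ball is vacant and has its center interior to their convex hull. We apply \eqref{mecke} with $k=d+1$, and then the formula above. The ball $B(z,r)$ is vacant with probability $e^{-v}$, where $v=\kappa_d\gamma r^d$, independently of the nuclei outside it. Since $r^{d^2-1}dr=d^{-1}(\kappa_d\gamma)^{-d}v^{d-1}dv$ and $\lambda_d(W)=1$, we get
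\[\EE\sum_{\text{peaks }z\in W}f(X_\gamma-z)=\frac{d^d\kappa_d}{(d+1)!}\,\gamma\int_0^\infty v^{d-1}e^{-v}\,\EE\left[D\,f\big(\{rU_0,\ldots,rU_d\}\cup(X_\gamma\setminus B(0,r))\big)\right]dv.\]
Let $(V_i)$ have density $D/\EE[D]$ with respect to the law of $(U_i)$. It remains to check that
\begin{equation}\label{constant}
\frac{d^d\kappa_d}{(d+1)!}\,\EE[D]=\alpha_1.
\end{equation}

Almost surely, the $U_i$ satisfy a linear relation which is unique up to a factor, and all its coefficients are nonzero. So exactly two of the $2^{d+1}$ simplices with vertices $\pm U_0,\ldots,\pm U_d$ have $0$ in their interior. Splitting such a simplex at $0$ shows that $d!$ times its volume is $\sum_i|\det(U_j)_{j\neq i}|$, which does not depend on the signs. Averaging over the signs gives
\[\EE[D]=2^{-d}(d+1)\,\EE|\det(U_1,\ldots,U_d)|.\]
Let $m_j=\sqrt2\,\Gamma(\frac{j+1}2)/\Gamma(\frac j2)$ be the mean length of a standard Gaussian vector in $\RR^j$. For $d$ independent standard Gaussian vectors in $\RR^d$, the mean absolute determinant is $m_1\cdots m_d$ by Gram-Schmidt orthogonalization. It is also $m_d^d\,\EE|\det(U_1,\ldots,U_d)|$, because lengths and directions are independent. The product telescopes, and
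\[\EE|\det(U_1,\ldots,U_d)|=\frac{\Gamma(\frac d2)^d}{\sqrt\pi\,\Gamma(\frac{d+1}2)^{d-1}}.\]
With $\frac d2\Gamma(\frac d2)=\Gamma(\frac d2+1)$ and $\kappa_d=\pi^{d/2}/\Gamma(\frac d2+1)$, this yields \eqref{constant}.
\end{prooft}

\end{document}
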